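\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\mcO{\mathcal{O}}
\def\ov#1{\overline{#1}}
\def\lra{\longrightarrow}
\def\Num{\operatorname{Num}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\vd{\operatorname{vdim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Linear systems of Brill-Noether general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Du Val curve is a plane curve of degree $3p$ with eight $p$-fold points and one $(p-1)$-fold point. We prove that a Brill-Noether general curve of large genus which moves on a rational surface in a linear system of positive virtual dimension is the normalisation of a Du Val curve. Nothing is assumed about the number, the multiplicities or the position of the base points. On irrational ruled surfaces the only other possibilities are sections and normalised Treibich curves, and on the blow-ups of a given non-ruled surface the virtual dimension is bounded. In virtual dimension zero a new family appears: for twelve general points of a quadric, the unique curve of bidegree $(2p,3p)$ with multiplicity $p$ at eleven of them and $p-1$ at the last one is Brill-Noether general of genus $2p$.
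\end{abstract}

\maketitle

\section{Introduction.}

A smooth curve $C$ of genus $g$ is \emph{Brill-Noether general} if
$$h^0(C,L)\cdot h^1(C,L)\leq g$$
for every line bundle $L$ on $C$. A general curve has this property, yet the curves one meets in practice rarely do. The classical way to write down a curve is to choose a surface and some points on it, prescribe multiplicities at these points, and solve linear equations. In connection with Lang's conjectures, Harris and Morrison \cite[p.~343]{HMo} asked whether Brill-Noether general curves of large genus can be defined over $\QQ$ at all. Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} showed that they can, and by the classical method: Lazarsfeld's argument for $K3$ surfaces \cite{Laz} applies to the Du Val linear systems, which have nine base points in the plane. A parallel construction on elliptic ruled surfaces goes back to Treibich \cite{Tr}, see also \cite{FT}, \cite{Se}.

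These two families have since been studied in detail, for instance in \cite{AB}, \cite{Ar}, \cite{FT}. Both consist of limits of $K3$ sections. Lazarsfeld's technique has also been applied to other rational surfaces, under effectivity assumptions on the anticanonical class \cite{LC}, \cite{GK}. None of this decides whether the Du Val systems are the first of many examples. Once ten or more base points are allowed, there is in general no anticanonical curve and there is an enormous supply of linear systems. The work on linear systems with arbitrarily many base points, initiated by B.~Segre, has concentrated on their number of moduli, see \cite{Ve}, \cite{CC}.

We show here that in large genus the classical method yields nothing else, on any surface, as soon as the linear equations leave enough free parameters. In the plane, one free parameter is enough.

\vskip 3pt

Let us fix the notation. Surfaces are smooth and projective, and are defined over $\mathbb C$ unless otherwise stated. We consider a smooth irreducible curve $C$ of genus $g$ on a surface $S$, with canonical class $K$. The \emph{virtual dimension} of $|C|$ is
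\be\label{vdim}
\vd|C|:=\chi(\mcO_S(C))-1=C^2-g+\chi(\mcO_S).
\ee
If $C$ is the proper transform of a plane curve of degree $d$ with multiplicities $m_1,\dots,m_n$ at the blown-up points, then $\vd|C|=\frac12 d(d+3)-\sum\frac12 m_i(m_i+1)$.

\begin{defin}\label{types}
The pair $(S,C)$ is of \emph{Du Val type} if there is a birational morphism from $S$ to a blow-up $S'$ of $\PP^2$ at nine, possibly infinitely near, points, such that $-K_{S'}$ is nef and the image of $C$ belongs to
$$L_p:=\bigl|3p\ell-pE_1-\cdots-pE_8-(p-1)E_9\bigr|$$
for some $p$. It is of \emph{Treibich type} if there is a birational morphism from $S$ to a $\PP^1$-bundle over an elliptic curve, with fibre $f$ and with a minimal section $J_0$ of self-intersection zero, such that the image of $C$ is numerically equivalent to $pJ_0+f$ for some $p$.
\end{defin}

In both cases the image of $C$ has arithmetic genus $p\geq g$. It is allowed to be singular.

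\begin{theorem}\label{main}
Let $C$ be a Brill-Noether general curve of genus $g\geq 400000$ on a birationally ruled surface $S$, with $\vd|C|\geq1$. Then either $(S,C)$ is of Du Val type, or it is of Treibich type, or $C$ is a section of the ruling. In particular, if $S$ is rational, then $(S,C)$ is of Du Val type.
\end{theorem}

The third case carries no information, since every curve is a section of a ruled surface.

\begin{theorem}\label{nonruled}
Let $X$ be a surface which is not birationally ruled. There is a constant $v(X)$ such that $\vd|C|\leq v(X)$ for every Brill-Noether general curve $C$ on every surface birational to $X$.
\end{theorem}

Thus the need to change the $K3$ surface with the genus in \cite{Laz} cannot be avoided by imposing base points. Theorem \ref{main} also says how many curves the plane construction produces, and over which finite fields it can work.

\begin{cor}\label{moduli}
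For $g\geq 400000$, the Brill-Noether general curves of genus $g$ which lie on a rational surface with $\vd|C|\geq 1$ depend on at most $g+10$ moduli.
\end{cor}

Du Val curves attain this bound \cite[Section 4]{ABFS}. By contrast, if Brill-Noether generality is dropped, a single linear system can have $2g+1$ moduli \cite{CC}.

\begin{cor}\label{finite}
Let $C\subset S$ be defined over $\FF_q$. Assume that, over $\ov\FF_q$, the surface $S$ is rational, $C$ is Brill-Noether general of genus $g\geq400000$, and $\vd|C|\geq1$. Then $g\leq 2(\sqrt q+1)^2-2$.
\end{cor}

The proof of Theorem \ref{main} leaves one numerical possibility open in virtual dimension zero. It does occur, and it gives a new family of explicit curves, in which a curve of genus two takes the place of the cubic through the nine points.

\begin{theorem}\label{twelve}
Let $p\geq2$ and let $S$ be the blow-up of $\PP^1\times\PP^1$ at twelve general points. The linear system
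$$\bigl|\mcO(2p,3p)-pE_1-\cdots-pE_{11}-(p-1)E_{12}\bigr|$$
has virtual dimension zero and consists of a single curve $C$. This curve is smooth and Brill-Noether general of genus $2p$, and $(S,C)$ is not of Du Val type.
\end{theorem}

Here ``general'' refers to a Zariski open set depending on $p$, so the points can be taken with rational coordinates. The coefficients of the equation of $C$ are then the maximal minors of an explicit rational matrix with $6p^2+5p$ rows and one more column.

\vskip 3pt

The idea behind Theorems \ref{main} and \ref{nonruled} is to divide the adjoint class $K+C$ into two parts $A$ and $B$ of comparable size. If $\chi(A)$ and $\chi(B)$ are both large, then $A_{|C}$ violates the Brill-Noether condition. With real coefficients this is always possible. The difficulty is to find an integral solution, because the rank of the Picard lattice is unbounded and the multiplicities can be much larger than $C^2$. Section 2 prepares the tools: an inequality in the style of M.~Noether, which bounds the number of large multiplicities, a rounding lemma for the small ones, and a lemma from the geometry of numbers for the large ones. In Section 3 we prove that the only obstruction is a class $J$ with $J^2=0$ and $J\cdot C=1$. This step applies to every Brill-Noether general curve of large genus moving in a net, whatever the virtual dimension. In Section 4 we identify $J$, in Section 5 we prove the two corollaries, and Section 6 is devoted to Theorem \ref{twelve}.

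Some questions are not settled here. We do not determine which singular members of $L_p$ have a Brill-Noether general normalisation, nor whether the curves of Theorem \ref{twelve} satisfy the Petri condition. We have not tried to optimise the bound on the genus.

\section{Preliminaries}

In Sections 2--4 we write $b:=C^2$ and assume that $b\geq g/2>0$. In particular $C$ is nef, and
\be\label{KC}
K\cdot C=2g-2-b\leq 3b.
\ee
Everything said in these sections about rational surfaces holds over any algebraically closed field. We denote by $\Num(S)$ the lattice of divisors modulo numerical equivalence, and by $\chi(A)$ the Euler characteristic of a line bundle in the class $A$. The \emph{positive cone} is the component of $\{v^2>0\}$ containing $C$. By Riemann-Roch, a line bundle with at least two sections on a Brill-Noether general curve has degree at least $g/2+1$.

\subsection{A normal form.}
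Blowing up points outside $C$ changes none of $g$, $b$ and $\vd|C|$. After doing so, we choose an orthogonal decomposition
\be\label{frame}
\Num(S)=N\oplus\ZZ E_1\oplus\cdots\oplus\ZZ E_n,\qquad E_i^2=-1,\qquad K=K_X+\sum E_i,
\ee
with $K_X\in N$ and $n\geq79$, such that the numbers $m_i:=C\cdot E_i$ satisfy $m_1\geq\cdots\geq m_n\geq0$. There are three cases.

\vskip 3pt
\noindent (N) \emph{$S$ is not ruled.} We use the morphism to the minimal model $X$. Here $N=\Num(X)$, the $E_i$ are the total exceptional classes, and $K_X$ is nef.

\vskip 3pt
\noindent (I) \emph{$S$ is ruled over a curve of genus $h\geq1$}, with fibre $f$. Since $K\cdot f=-2$, the $(-1)$-curves in a reducible fibre have total multiplicity at least two. One of them therefore meets $C$ in at most $\frac12 C\cdot f$ points, counted with multiplicity. Contracting such curves one after the other, starting with those we have added, we reach a $\PP^1$-bundle $X$. Here $N=\Num(X)$ is unimodular of rank two and $K_X^2=8(1-h)$. We call a class $D$ \emph{reduced} if $0\leq 2D\cdot E_i\leq D\cdot f$ for all $i$. By construction $C$ is reduced.

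\vskip 3pt
\noindent (R) \emph{$S$ is rational.} After blowing up enough general points, $S$ has a birational morphism to $\PP^2$, which gives a basis $\ell,E_1,\dots,E_n$. A basis is \emph{admissible} if it is obtained from this one by a sequence of permutations of the $E_i$ and of reflections in $\ell-E_1-E_2-E_3$. These are purely numerical operations. For an admissible basis we put $N=\ZZ\ell$ and $K_X=-3\ell$. We call $D$ \emph{reduced} if
$$D\cdot E_1\geq\cdots\geq D\cdot E_n\geq0\quad\text{and}\quad D\cdot(\ell-E_1-E_2-E_3)\geq0.$$

\begin{lem}\label{h2}
In case {\rm (R)}, fix an admissible basis. If $\chi(A)\geq1$ and $(2A-K)\cdot\ell>0$, then $H^2(S,A)=0$.
\end{lem}

\begin{proof}
Write $A-\frac12K=x_0\ell-\sum x_iE_i$, so that all $x_i\in\frac12+\ZZ$. Riemann-Roch reads
$$2\chi(A)=\bigl(x_0^2-\tfrac14\bigr)-\sum_{i\geq1}\bigl(x_i^2-\tfrac14\bigr).$$
Hence $x_1^2+x_2^2+x_3^2<x_0^2$, and $|x_1+x_2+x_3|<\sqrt3\,|x_0|$. The reflection replaces $x_0$ by $2x_0-x_1-x_2-x_3$, which has the same sign. So $x_0>0$ in every admissible basis. In the original one $\ell$ is nef and $(K-A)\cdot\ell=-\frac32-x_0<0$.
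\end{proof}

In particular all members of an admissible basis are effective, so they have non-negative degree on $C$. We choose an admissible basis for which $C\cdot\ell$ is minimal and order the $m_i$ decreasingly. Then $C$ is reduced.

The next lemma is a variant of Noether's inequality.

\begin{lem}\label{noether}
Let $D$ be a reduced class with $D^2\geq0$, and put $a_i=D\cdot E_i$. In case {\rm (R)},
$$\sum_{i\geq10}a_i\leq\max\{0,\,2K\cdot D+D^2\}.$$
In case {\rm (I)} the same bound holds for $\sum_{i\geq1}a_i$, and with $d=D\cdot f$ one has
\be\label{ruledineq}
D^2\geq d\Bigl(\frac12\sum_{i\geq1}a_i-K\cdot D\Bigr)+2(h-1)d^2.
\ee
\end{lem}

\begin{proof}
In case (R), let $M=\sum_{i\geq10}a_i$. We may assume $M>0$, so that $a_9\geq1$. Put $F=3\ell-E_1-\cdots-E_9$ and write
$$D=a_9F+R-\sum_{i\geq10}a_iE_i,\qquad R=r_0\ell-\sum_{i\leq8}r_iE_i.$$
Then $r_1\geq\cdots\geq r_8\geq0$ and $r_0\geq r_1+r_2+r_3$, whence $r_0^2\geq r_1^2+r_2^2+6r_3^2$ and $R^2\geq0$. As $F\cdot R=F\cdot D=M-K\cdot D$, we get
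$$D^2\geq2a_9(M-K\cdot D)-a_9M=a_9(M-2K\cdot D),$$
and the bound follows.

In case (I), let $\xi\in N\otimes\QQ$ be the class with $\xi^2=0$ and $\xi\cdot f=1$, so that $K_X=-2\xi+(2h-2)f$. The projection $D_X$ of $D$ to $N$ satisfies $D_X^2=-d\,K_X\cdot D_X+2(h-1)d^2$. Since $K_X\cdot D_X=K\cdot D-\sum a_i$ and $\sum a_i^2\leq\frac d2\sum a_i$, this gives (\ref{ruledineq}). The bound follows if $d\geq2$, while if $d\leq1$ all the $a_i$ vanish.
\end{proof}

In case (N) we have $\sum m_i\leq K\cdot C$, because $K_X$ is nef. By (\ref{KC}) and Lemma \ref{noether}, in all three cases $\sum_{i\geq10}m_i\leq7b$. Therefore
\be\label{small}
m_i\leq\frac b{10}\qquad\text{for all } i\geq79.
\ee

\subsection{Two lemmas on approximation.}

\begin{lem}\label{rounding}
Let $m=(m_1,\dots,m_k)$ be a vector of integers with $0\leq m_i\leq M$, of Euclidean length $|m|$, and let $0\leq t\leq1$. There are $x_1,\dots,x_k\in\frac12+\ZZ$ such that
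\begin{align*}
\sum\bigl(x_i^2-\tfrac14\bigr)&\leq t^2|m|^2+tM+\tfrac14,\\
\sum\bigl((m_i-x_i)^2-\tfrac14\bigr)&\leq(1-t)^2|m|^2+(1-t)M+\tfrac14.
\end{align*}
\end{lem}

\begin{proof}
If $m=0$, take $x_i=\frac12$. Otherwise we may assume $M=\max m_i\leq|m|$. For $s\in\RR$, consider the vectors $x\in(\frac12+\ZZ)^k$ with $|x_i-sm_i|\leq\frac12$ for all $i$. Let $s$ run from $-\infty$ to $+\infty$, and raise the coordinates of $x$ one at a time so as to preserve this condition. The scalar product $\langle x,m\rangle$ then runs from $-\infty$ to $+\infty$ in steps of size at most $M$. We stop when $|\langle x,m\rangle-t|m|^2|\leq M/2$.

Write $x=t'm+w$ with $w\perp m$. Then $|t'-t|\,|m|^2\leq M/2$ and $|w|^2\leq|x-sm|^2\leq k/4$. Hence
$$|x|^2-\frac k4\leq t'^2|m|^2\leq t^2|m|^2+tM+\frac{M^2}{4|m|^2}.$$
The same computation applies to $m-x=(1-t')m-w$.
\end{proof}

We shall use Banaszczyk's transference theorem \cite[Theorem 2.2]{Ba}: if a Euclidean lattice has rank $s$, and every non-zero vector of its dual has length at least $\lambda$, then every point of the ambient space lies within distance $s/(2\lambda)$ of the lattice.

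\begin{lem}\label{lattice}
Let $\Lambda$ be an integral lattice of signature $(1,s-1)$, with $s\geq5$ and dual $\Lambda^*$. Put $\delta=[\Lambda^*:\Lambda]$ and $\mu=s^2\delta/4$. Let $C_0,K_0\in\Lambda$, with $C_0^2\geq12\mu$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The coset $\frac12K_0+\Lambda$ contains a vector $x=tC_0+z$ with $\frac15\leq t\leq\frac45$, $z\cdot C_0=0$ and $z^2\geq-\mu$.
\item[(b)] There is $J\in\Lambda^*$ such that $J^2=0$, $J\cdot C_0=1$ and $J\cdot K_0$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b_0=C_0^2$, and define a Euclidean norm on $\Lambda\otimes\RR$ by $\|tC_0+z\|^2=t^2b_0-z^2$, for $z\perp C_0$. Then $|v^2|\leq\|v\|^2$ for every $v$. The map $tC_0+z\mapsto tC_0-z$ preserves this norm and takes $\Lambda^*$ to the Euclidean dual of $\Lambda$. Let $J$ be a shortest non-zero vector of $\Lambda^*$.

If $\|J\|^2\geq1/\delta$, the transference theorem gives $x\in\frac12K_0+\Lambda$ with $\|x-\frac12C_0\|^2\leq\mu$. Then $(t-\frac12)^2\leq\frac1{12}$ and $z^2\geq-\mu$, so (a) holds.

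Assume $\|J\|^2<1/\delta$. As $\delta\Lambda^*\subset\Lambda$, we have $J^2\in\frac1\delta\ZZ$, so $J^2=0$. Changing sign if necessary, $c:=J\cdot C_0$ is a positive integer, and $2c^2/b_0=\|J\|^2<1/\delta$. Since $J$ is primitive in $\Lambda^*$, the product $x\cdot J$ takes every value in $\frac12K_0\cdot J+\ZZ$ as $x$ runs over $\frac12K_0+\Lambda$. If (b) fails, then $c\geq2$ or $K_0\cdot J$ is odd. In either case one of these values, say $j$, lies in $[c/4,3c/4]$. Choose $x$ with $x\cdot J=j$, and put $w=x-\frac jcC_0\in J^\perp$.

The lattice $(\Lambda\cap J^\perp)/(\Lambda\cap\QQ J)$ is negative definite of rank $s-2$. Its dual is $(\Lambda^*\cap J^\perp)/\ZZ J$, in which every non-zero vector has square at most $-1/\delta$. By the transference theorem, after adding to $x$ an element of $\Lambda\cap J^\perp$ we have $w^2\geq-(s-2)^2\delta/4$. Adding a multiple of $\delta J\in\Lambda$ does not change $w^2$, and allows us to assume $|w\cdot C_0|\leq\delta c/2$. Writing $x=tC_0+z$, we find
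$$\Bigl(t-\frac jc\Bigr)^2b_0=\frac{(w\cdot C_0)^2}{b_0}\leq\frac{\delta^2c^2}{4b_0}<\frac\delta8.$$
Since $b_0\geq75\delta$, this gives $|t-\frac jc|<\frac1{20}$. Moreover $z^2=w^2-(t-\frac jc)^2b_0\geq-\mu$. So (a) holds.
\end{proof}

\section{A Brill-Noether general curve meets an isotropic class once.}

We keep the decomposition (\ref{frame}), and set $\Lambda:=N\oplus\ZZ E_1\oplus\cdots\oplus\ZZ E_{78}$. Note that a class in $\Lambda^*$ has integral intersection with every class in $\Num(S)$, and that $\Lambda^*=\Lambda$ in cases (R) and (I).

\begin{theorem}\label{dichotomy}
Assume that $C^2\geq g/2$. Assume also that $g\geq400000$ in cases {\rm (R)} and {\rm (I)}, and that $g$ is large enough in terms of $X$ in case {\rm (N)}. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a line bundle $L$ on $C$ with $h^0(C,L)\geq C^2/200$ and $h^1(C,L)\geq C^2/200$.
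\item[(b)] There is $J\in\Lambda^*$ such that $J^2=0$, $J\cdot C=1$ and $K\cdot J$ is even.
\end{enumerate}
If $C$ is Brill-Noether general, then {\rm (b)} holds.
\end{theorem}

\begin{proof}
Let $C_0$ and $K_0$ be the projections of $C$ and $K$ to $\Lambda$, and let $m=(m_{79},\dots,m_n)$. Then $C_0^2=b+|m|^2$. Let $\mu$ be as in Lemma \ref{lattice}, and put
$$\gamma=2\chi(\mcO_S)-\tfrac14K_0^2.$$
In cases (R) and (I) the lattice $\Lambda$ is unimodular of rank at most $80$, so $\mu\leq1600$, and $\gamma$ equals $\frac{77}4$ and $\frac{78}4$ respectively. Also $b\geq200000$. In case (N) the numbers $\mu$ and $\gamma$ depend only on $X$. So Lemma \ref{lattice} applies in all cases. Its second alternative is (b). We assume that the first one holds, with $x=tC_0+z$, and prove (a).

By (\ref{small}), Lemma \ref{rounding} applies to $m$ and $t$ with $M=b/10$. Let $x_{79},\dots,x_n$ be the resulting half-integers. The class
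$$A=\frac12K+x-\sum_{i\geq79}x_iE_i$$
is integral. We choose a line bundle in this class, still denoted by $A$, and put $B=K+C-A$. Numerically,
$$B=\frac12K+\bigl((1-t)C_0-z\bigr)-\sum_{i\geq79}(m_i-x_i)E_i.$$
The Riemann-Roch theorem gives
\begin{align*}
2\chi(A)&=2\chi(\mcO_S)+\bigl(A-\tfrac12K\bigr)^2-\tfrac14K^2
=\gamma+x^2-\sum_{i\geq79}\bigl(x_i^2-\tfrac14\bigr)\\
&\geq\gamma+t^2(b+|m|^2)-\mu-t^2|m|^2-\frac{tb}{10}-\frac14
\ \geq\ \frac b{50}-\mu+\gamma-\frac14,
\end{align*}
where we have used $t\geq\frac15$. Under our hypotheses the last expression is at least $b/100$. The same computation, with $1-t$ in place of $t$, applies to $B$. Thus
$$\chi(A)\geq\frac b{200},\qquad\chi(B)\geq\frac b{200}.$$

Next we check that $H^2(S,A)=0$. We have $x^2\geq b/25-\mu>0$ and $x\cdot C>0$, so $x$ lies in the positive cone. In case (R) this gives $(2A-K)\cdot\ell=2x\cdot\ell>0$, and Lemma \ref{h2} applies. In case (I) it gives $(K-A)\cdot f=-1-x\cdot f<0$. In case (N), fix an ample class $H$ on $X$. By the Hodge Index Theorem $x\cdot H\geq\sqrt{x^2H^2}$, so $(K-A)\cdot H=\frac12K_X\cdot H-x\cdot H$ is negative for large $g$. In each case $H^2(S,A)=0$, and in the same way $H^2(S,B)=0$.

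By Serre duality, $H^0(S,A-C)=H^2(S,B)^\vee=0$. So $H^0(S,A)$ injects into $H^0(C,A_{|C})$, and likewise for $B$. Since $A_{|C}\otimes B_{|C}=\omega_C$, the line bundle $L=A_{|C}$ satisfies
$$h^0(C,L)\geq h^0(S,A)\geq\chi(A),\qquad h^1(C,L)\geq h^0(S,B)\geq\chi(B).$$
This proves (a). Finally $(b/200)^2>2b\geq g$, so (a) cannot hold if $C$ is Brill-Noether general.
\end{proof}

\begin{rem}
Let $C$ be Brill-Noether general. If $\dim|C|\geq2$, then $\mcO_C(C)$ has two sections, so the hypothesis $C^2\geq g/2$ is automatic. If $S$ is rational and $\dim|C|>\sqrt g$, then $h^1(\mcO_C(C))<\sqrt g<h^0(\mcO_C(C))$, so the hypothesis $\vd|C|\geq1$ of Theorem \ref{main} is automatic as well.
\end{rem}

\section{From isotropic classes to Du Val curves}

In this section we prove Theorems \ref{main} and \ref{nonruled}. Let $C$ be Brill-Noether general. In cases (R) and (I) we assume that $g\geq400000$, that $\vd|C|\geq1$, and that $C$ is not a section of the ruling. In case (N) we assume that $\vd|C|$ is large in terms of $X$, and we look for a contradiction. In this last case $K\cdot C\geq0$, so that $\vd|C|\leq g-2+\chi(\mcO_X)$, and $g$ is large as well.

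By (\ref{vdim}) we have $b\geq g$ in all cases, so Theorem \ref{dichotomy} provides a class $J$. We put
$$\kappa:=K\cdot J\in2\ZZ,\qquad j_i:=J\cdot E_i.$$

Let $G$ be any class with $G\cdot J=1$. Then $G$ and $J$ span a hyperbolic plane, whose orthogonal complement is negative definite. Comparing a class $v$ with its projection to this plane, we obtain
\be\label{hodge}
v^2\leq2(v\cdot J)(v\cdot G)-G^2\,(v\cdot J)^2.
\ee

\begin{lem}\label{chamber}
If $v\in\Num(S)$ satisfies $v\cdot C\geq0$ and $v^2>-b$, then $v\cdot J\geq0$. In particular all $j_i\geq0$. In cases {\rm (R)} and {\rm (I)} the class $J$ is reduced, and it is the only class in $\Num(S)$ with $J^2=0$ and $J\cdot C=1$.
\end{lem}

\begin{proof}
If the integer $v\cdot J$ were negative, then (\ref{hodge}) with $G=C$ would give $v^2\leq-b$. Being reduced means having non-negative degree on certain classes of square $-1$, $-2$ or $-4$, so $J$ is reduced because $C$ is. If $J'$ is another isotropic class with $J'\cdot C=1$, then (\ref{hodge}) gives $b(J\cdot J')^2\leq2J\cdot J'$. As $b\geq3$, we get $J\cdot J'=0$. So $J'$ is proportional, hence equal, to $J$.
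\end{proof}

\begin{prop}\label{kappa}
One has $\kappa=0$.
\end{prop}

\begin{proof}
Let $I=\{i: j_i\neq0\}$ and $r=|I|\leq78$. Let $K'$ and $C'$ be the projections of $K$ and $C$ to $N\oplus\bigoplus_{i\in I}\ZZ E_i$. Put $b'=C'^2\geq b$ and $\nu=\max\{0,r-K_X^2\}$, so that $K'^2\geq-\nu$. In case (R) we have $\nu\leq69$, in case (I) we have $\nu=r+8(h-1)$, and in case (N) the number $\nu$ is bounded in terms of $X$. Inequality (\ref{hodge}) with $v=K'$ and $G=C'$ gives
\be\label{kap}
2\kappa\,(K'\cdot C')\geq\kappa^2b'-\nu.
\ee

Suppose $\kappa\leq-2$. Then $K'\cdot C'\leq-b'+\nu/4$, so
$$2g-2=b'+K'\cdot C'-\sum_{i\notin I}m_i(m_i-1)\leq\frac\nu4.$$
This is impossible in cases (R) and (N). In case (I) it gives $g\leq h+9$. Since $C$ is not a section, the Hurwitz formula gives $g\geq2h-1$. Hence $g\leq19$, a contradiction.

Suppose $\kappa\geq2$. Then $K\cdot C\geq K'\cdot C'\geq\kappa b/2-\nu/4$ by (\ref{kap}), so
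\be\label{vbound}
\vd|C|=\chi(\mcO_S)-1+\frac{b-K\cdot C}2\leq\chi(\mcO_S)-1+\frac\nu8-\frac{(\kappa-2)b}4.
\ee
This is impossible in case (N). In cases (R) and (I) the number $\chi(\mcO_S)-1+\nu/8$ equals $\nu/8$ and $r/8-1$ respectively, and is less than $9$. Therefore $\kappa=2$. We now apply Lemma \ref{noether} to $D=J$. In case (R) it gives $\sum_{i\geq10}j_i\leq4$, so $r\leq13$ and $\nu\leq4$. In case (I) it gives $r\leq4$. In both cases (\ref{vbound}) yields $\vd|C|\leq\frac12$, a contradiction.
\end{proof}

\subsection{Rational surfaces.}
By Lemma \ref{noether}, now with $K\cdot J=J^2=0$, we have $j_i=0$ for $i\geq10$. So $J$ is orthogonal, and hence proportional, to the isotropic class $3\ell-E_1-\cdots-E_9$. Both classes are primitive and lie in the closure of the positive cone. Hence
$$J=3\ell-E_1-\cdots-E_9,\qquad K+J=\sum_{i\geq10}E_i.$$
By Lemma \ref{h2}, both $J$ and $K+J$ are effective. Our basis need not come from a morphism to $\PP^2$, so it remains to realise these classes geometrically.

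\begin{lem}\label{nef}
The class $J$ is nef.
\end{lem}

\begin{proof}
Suppose that $D$ is an irreducible curve with $D\cdot J=-s<0$. Write $D=D'-\sum a_iE_i$ and $C=C'-\sum m_iE_i$, where all sums are over $i\geq10$ and $D',C'$ lie in the span of $\ell,E_1,\dots,E_9$. Put $T=\sum a_i(a_i-1)$. The adjunction formula gives $D'^2+s-T\geq-2$. Together with (\ref{hodge}) for $v=D'$ and $G=C'$, this yields
$$2s\,(D'\cdot C')\leq-s^2\Bigl(b+\sum m_i^2\Bigr)-T+s+2.$$
For every $i$ we have $-2sa_im_i\leq s^2m_i^2+a_i(a_i-1)$. This is clear if $a_i\geq0$, and follows from $a_i^2\leq a_i(a_i-1)$ if $a_i<0$. Adding these inequalities we get
$$2s\,(D\cdot C)\leq-s^2b+s+2<0,$$
which is impossible since $C$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for rational surfaces]
If $E$ is one of the exceptional curves added in Section 2, then $E\cdot J=0$ by Lemma \ref{chamber} applied to $\pm E$. We can therefore return to the original surface $S$. It carries a nef class $J$ with $J^2=K\cdot J=0$ and $J\cdot C=1$, such that $K+J$ is effective. By the Hodge Index Theorem $K^2\leq0$.

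Suppose $K^2<0$. Since $(K+J)^2=K^2$, some component $E$ of a divisor in $|K+J|$ satisfies $(K+J)\cdot E<0$. Then $E^2<0$, and $K\cdot E<0$ because $J$ is nef. So $E$ is a $(-1)$-curve and $J\cdot E=0$. Contracting $E$ preserves all the properties of $J$ listed above. Repeating this, we reach a surface $S'$ with $K_{S'}^2=0$. On it, $J$ and $K_{S'}$ are orthogonal isotropic classes. Both are primitive, because $J\cdot C=1$ and $S'$ contains a $(-1)$-curve. So $J=\pm K_{S'}$. As $K_{S'}+J$ is effective and $2K_{S'}$ is not, we have $J=-K_{S'}$.

Let $\ov C\subset S'$ be the image of $C$, and let $p$ be its arithmetic genus. Then $\ov C^2=2p-1$. The class $\sigma=\ov C-pJ$ satisfies $\sigma^2=K_{S'}\cdot\sigma=-1$, and is effective by Riemann-Roch. Choose a component $E$ of a divisor in $|\sigma|$ with $\sigma\cdot E<0$. Then $E^2<0$. Since $-K_{S'}$ is nef, $E$ is a $(-1)$-curve or a $(-2)$-curve. In the second case $\sigma\cdot E=\ov C\cdot E\geq0$, so $E$ is a $(-1)$-curve. Now $\sigma-E$ is orthogonal to $J$ and has square $-2-2\sigma\cdot E\geq0$. It is thus a multiple of $J$, and comparing $\sigma^2$ with $E^2$ shows that $\sigma=E$.

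Contracting $\sigma$, we get a surface with $K^2=1$ whose anticanonical class is nef, since it pulls back to the nef class $J+\sigma$. Such a surface is a blow-up of $\PP^2$ at eight, possibly infinitely near, points \cite{De}. In the resulting basis of $\Pic(S')$ we have $\sigma=E_9$ and $\ov C\sim-pK_{S'}+E_9$. That is, $\ov C\in L_p$.
\end{proof}

\subsection{Irrational surfaces.}

\begin{proof}[Proof of Theorem \ref{main} for irrational ruled surfaces]
Put $d=J\cdot f\geq0$. If $d=0$, then $J$ is proportional to $f$, which contradicts $\kappa=0$. So $d\geq1$, and (\ref{ruledineq}) applied to $J$ shows that $h=1$ and that all $j_i$ vanish. Thus $J=d\xi$, where $K_X=-2\xi$.

Let $J_0$ be a minimal section of $X$, with $J_0^2=-e$. Then $e\geq-1$ and $J_0\equiv\xi-\frac e2f$. The image of $C$ in $X$ has class $\ov C\equiv p\xi+af$, with $a=1/d\leq1$. From $2ap=\ov C^2\geq b$ we get $p>2$. Since $0\leq\ov C\cdot J_0=a-pe/2$, it follows that $e\leq0$.

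If $e=-1$, then $X$ is the second symmetric product of the elliptic base curve $\Sigma$. The fibres of the difference map $X\to\Sigma/{\pm1}=\PP^1$ have class $4\xi$. They cut out on $C$ a pencil of degree $4a\leq4$, which is impossible. So $e=0$. Then $a=\ov C\cdot J_0$ is an integer, hence $a=1$ and $\ov C\equiv pJ_0+f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonruled}]
We have $0=\kappa=K_X\cdot J+\sum j_i$, and all terms are non-negative. So all $j_i$ vanish, $J\in\Num(X)^*$, and $K_X\cdot J=0$. By the Hodge Index Theorem, $X$ is not of general type. Let $J_1\in\Num(X)$ be the primitive class on the ray spanned by $J$. If $\delta$ is the discriminant of $\Num(X)$, then $\delta J\in\Num(X)$, so $J_1\cdot C\leq\delta$.

We claim that a multiple $cJ_1$ is the class of a fibre of a morphism from $X$ to a curve, where both $c$ and the genus of this curve are bounded in terms of $X$. If $X$ has Kodaira dimension one, then $J_1$ is proportional to $K_X$, and we take the Iitaka fibration. If $X$ has Kodaira dimension zero, then every irreducible curve on $X$ has self-intersection at least $-2$, so $J_1$ is nef by Lemma \ref{chamber}. The claim then holds with $c=1$ for $K3$ surfaces and with $c=2$ for Enriques surfaces \cite[Chapter VIII]{BHPV}, and with $c=1$ for abelian surfaces \cite{Ka}. A bielliptic surface has Picard number two, and its two isotropic rays are spanned by the fibres of its two elliptic fibrations. This proves the claim.

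It follows that $C$ is a cover of bounded degree of a curve of bounded genus. Its gonality is therefore bounded in terms of $X$. This is the desired contradiction, since the gonality of $C$ exceeds $g/2$.
\end{proof}

\section{Moduli and fields of definition}

\begin{proof}[Proof of Corollary \ref{moduli}]
By Theorem \ref{main}, the curve $C$ is the normalisation of some $\ov C\in L_p$. Let $n_i$ be the multiplicities of $\ov C$ at the points blown up by $S\to S'$. Then $g=p-\sum\binom{n_i}2$ and $\vd|C|=g-\sum n_i\geq1$. So only finitely many values of $p$ occur.

The sequences of nine, possibly infinitely near, points of $\PP^2$ form a variety of dimension $18$. On a fixed $S'$, an irreducible family of integral curves of geometric genus $g$ has dimension at most $h^0(C,\mathcal N/\text{torsion})$, where $\mathcal N$ is the normal sheaf of the normalisation map $C\to S'$ of a general member, see \cite[Chapter XXI]{ACG} or \cite{DS}. For a curve in $L_p$, the line bundle $\mathcal N/\text{torsion}$ has degree at most $2g-2-K_{S'}\cdot\ov C=2g-1$, so it has at most $g$ sections. Thus the pairs consisting of nine points and a curve depend on at most $g+18$ parameters. The group $PGL(3)$ acts on these pairs with finite stabilisers and does not change the isomorphism class of $C$. This leaves at most $g+10$ moduli.
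\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
We apply Theorem \ref{main} over $\ov\FF_q$. The class $J$ is unique by Lemma \ref{chamber}, hence Galois invariant. As the Brauer group of $\FF_q$ is trivial, there is a divisor $D\in|J|$ defined over $\FF_q$. The remainder is the usual construction of a Halphen pencil.

Since $J$ is the pull-back of $-K_{S'}$, we have $H^i(S,K+J)=H^i(S',\mcO_{S'})$ for all $i$. By Serre duality it follows that $h^0(\mcO_D)=h^1(\mcO_D)=1$. So $\Pic^0(D)$ is a smooth connected group of dimension one, and has at most $(\sqrt q+1)^2$ rational points. Because $J$ is nef and $J^2=0$, the line bundle $\mcO_D(J)$ has degree zero on every component of $D$. It therefore belongs to $\Pic^0(D)$ \cite[Section 9.2]{BLR}. Let $k\leq(\sqrt q+1)^2$ be its order.

As $H^2(S,(k-1)J)=0$, the group $H^1(S,kJ)$ surjects onto $H^1(\mcO_D(kJ))\neq0$. Since $\chi(kJ)=1$ and $H^2(S,kJ)=0$, we get $h^0(S,kJ)\geq2$. These sections restrict injectively to $C$, because $(kJ-C)\cdot J<0$. So $C$ carries a pencil of degree $k$, and $k\geq g/2+1$.
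\end{proof}

\section{An explicit linear system with twelve base points}

We now prove Theorem \ref{twelve}. Let $\mathcal B$ be the variety of ordered $12$-tuples of distinct points of $\PP^1\times\PP^1$. For $\beta=(x_1,\dots,x_{12})\in\mathcal B$, let $S_\beta$ be the blow-up at these points, and consider on it the classes
$$J:=\mcO(2,3)-E_1-\cdots-E_{12},\qquad C_j:=jJ+E_{12}\quad(j\geq0).$$
The class $J$ has arithmetic genus two. It was used by Totaro \cite{To} to construct nef line bundles which are not semi-ample. We have
$$J^2=0,\qquad K\cdot J=2,\qquad J\cdot C_p=1,\qquad C_p^2=K\cdot C_p=2p-1.$$
So $C_p$ has arithmetic genus $2p$ and $\chi(C_p)=1$. Also $H^2(S_\beta,C_j)=0$ for all $j\geq0$. We denote by $\epsilon$ the section defining $E_{12}$, and we put
$$Z:=\{\beta\in\mathcal B: h^0(S_\beta,C_p)\geq2\}.$$

Let $\beta_0$ be the base locus of a general pencil of curves of bidegree $(2,3)$. We shall find Brill-Noether general curves over some points of $Z$ close to $\beta_0$. The following lemma will allow us to move them away from $Z$.

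\begin{lem}\label{codim}
In a neighbourhood of $\beta_0$, the locus $Z$ has codimension at least two.
\end{lem}

\begin{proof}
Put $S=S_{\beta_0}$ and $U=H^0(S,J)$. Reducible curves have codimension two in $|\mcO(2,3)|$. So the pencil defines a fibration $\pi:S\to\PP^1$ with integral fibres of arithmetic genus two, and $E_{12}$ is a section. On every fibre $\mcO(E_{12})$ has $h^0=h^1=1$. Hence $\pi_*\mcO(E_{12})=\mcO_{\PP^1}$ and $R^1\pi_*\mcO(E_{12})$ is a line bundle, which has degree $-1$ because $\chi(E_{12})=1$. Therefore $H^1(C_1)$ is one-dimensional, and multiplication gives isomorphisms
$$H^0(C_p)\cong\Sym^pU\cdot\epsilon,\qquad H^1(C_p)\cong\Sym^{p-1}U\otimes H^1(C_1).$$

For $v\in T_{\beta_0}\mathcal B$ and a line bundle $M$ on $S$, let $\partial_v:H^0(M)\to H^1(M)$ be the obstruction to extending sections in the direction $v$. These maps satisfy the Leibniz rule, and $\partial_v\epsilon=0$. So $\partial_v:H^0(C_p)\to H^1(C_p)$ is the contraction with the linear form
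$$a(v):U\lra H^1(C_1),\qquad u\mapsto\epsilon\cdot\partial_vu.$$
It is surjective whenever $a(v)\neq0$.

We check that the linear map $v\mapsto a(v)$ has rank two. The group $H^1(J)$ is the cokernel of the evaluation $H^0(\mcO(2,3))\to\bigoplus_i\mcO(2,3)_{|x_i}$. For $v=(v_i)$, the class $\partial_vu$ is represented, up to sign, by $(du(v_i))_i$. The base points of the pencil are simple, so each map $T_{x_i}(\PP^1\times\PP^1)\to\Hom(U,\mcO(2,3)_{|x_i})$ is an isomorphism. Hence $T_{\beta_0}\mathcal B\to\Hom(U,H^1(J))$ is surjective. The map $\epsilon:H^1(J)\to H^1(C_1)$ is surjective too, because $C_1$ is trivial on $E_{12}$. So the rank is two.

Near $\beta_0$, the cohomology of $C_p$ is computed by a $p\times(p+1)$ matrix of functions which vanish at $\beta_0$, with linear part $\partial_v$. The locus $Z$ is defined by the maximal minors of this matrix. Its tangent cone at $\beta_0$ is therefore supported in $\{a(v)=0\}$, which has codimension two.
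\end{proof}

Fix a general member $\Sigma$ of the pencil. It is a smooth curve of genus two. We may assume that $x:=x_{12}$ is not a Weierstrass point of $\Sigma$, and that $x_1+x_2$ is not a canonical divisor. For $y\in\Sigma$ close to $x$, let $\tau_y\in\Pic^0(\Sigma)$ be the $p$-th root of $\mcO_\Sigma(y-x)$ which is close to the origin. Let $s_y$ be a non-zero section of $\tau_y^p(x)\cong\mcO_\Sigma(y)$, varying holomorphically with $y$, with $s_x=\epsilon_{|\Sigma}$. In the $\PP^1$-bundle which compactifies the total space of $\tau_y$, with fibre coordinate $w$, consider the curve
\be\label{cyclic}
\Gamma_y:\qquad w^ps_x=s_y.
\ee
For $y\neq x$ this is a smooth cyclic cover of $\Sigma$ of degree $p$, totally ramified over $x$ and $y$ and \'etale elsewhere. Its genus is $2p$.

The next lemma is an instance of \cite[Theorem 1.1]{EH2}, and we include the short argument. For double covers with two branch points, compare the theorem of Bud discussed in \cite{DL}.

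\begin{lem}\label{cover}
For $y\neq x$ close to $x$, the curve $\Gamma_y$ is Brill-Noether general.
\end{lem}

\begin{proof}
The curve $\Gamma_x$ is the union of the fibre $R\cong\PP^1$ over $x$ and of the $p$ disjoint sections $w^p=1$. It is of compact type. By \cite{EH1}, it suffices to show that a limit $g^r_d$ on it, with $r\geq1$, has non-negative Brill-Noether number.

Let $L$ be the line bundle underlying the aspect on one of the copies of $\Sigma$. Write the vanishing sequence of this aspect at $x$ as $a_i=d-r+i-c_i$, for $0\leq i\leq r$, with $c_i\geq0$. The line bundle $L(-a_ix)$ has degree $r-i+c_i$ and at least $r-i+1$ sections. Hence $c_i\geq2$ for all $i<r$, with one possible exception: $c_{r-1}=1$ and $L(-a_{r-1}x)=\omega_\Sigma$. In the exceptional case $c_r=1$, because $x$ is not a Weierstrass point. So $\sum c_i\geq2r$ in all cases. The aspect on $R$ thus has ramification weight at least $2r$ at each of the $p$ nodes. The Pl\"ucker formula gives $2rp\leq(r+1)(d-r)$, that is, $\rho(2p,r,d)\geq0$.
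\end{proof}

Now let $x_1$ and $x_2$ move along $\Sigma$, keeping the other ten points fixed. The proper transform of $\Sigma$ remains a member of $|J|$, and its normal bundle $\mcO_\Sigma(J)$ sweeps out a neighbourhood of the origin in $\Pic^0(\Sigma)$. So for $y\neq x$ close to $x$ there is a point $\beta_y$ close to $\beta_0$ for which $\mcO_\Sigma(J)\cong\tau_y$.

\begin{prop}\label{pencil}
On $S_{\beta_y}$ the linear system $|C_p|$ is a pencil, whose general member is smooth and Brill-Noether general.
\end{prop}

\begin{proof}
We first show that the degree one line bundle $\tau_y^j(x)$ has no cohomology for $0<j<p$. Embed $\Sigma$ in its Jacobian with base point $x$. As $x$ is not a Weierstrass point, in suitable linear coordinates $\Sigma$ is, near the origin, the graph $\{(z,\varphi(z))\}$ of a function $\varphi(z)=z^2+O(z^3)$. Let $y=(z,\varphi(z))$. Then $\tau_y^j(x)$ is effective only if $\frac jp\varphi(z)=\varphi(\frac jpz)$, and this fails for small $z\neq0$.

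Let $u\in H^0(J)$ be the section defining $\Sigma$, and consider the exact sequences
$$0\lra\mcO(C_{j-1})\stackrel{u}\lra\mcO(C_j)\lra\tau_y^j(x)\lra0.$$
Starting from $C_0=E_{12}$, they give $h^0(C_{p-1})=1$ and $h^1(C_{p-1})=0$. So $H^0(C_p)$ has a basis consisting of $u^p\epsilon$ and of a section $s$ with $s_{|\Sigma}=s_y$. The section $s$ does not vanish at the point $\Sigma\cap E_{12}$, so the pencil has no fixed component. Since $J\cdot C_p=1$, its general member cannot be a sum of several algebraically equivalent curves. By Bertini's theorem it is integral.

Let $D_t$ be the member with equation $u^p\epsilon=t^ps$. In the product of the total space of $\mcO(J)$, with fibre coordinate $w$, and the affine line with coordinate $t$, consider the surface
$$u=tw,\qquad w^p\epsilon=s.$$
Its fibre over $t\neq0$ is $D_t$. Its fibre over $t=0$ is the smooth curve obtained from $\Gamma_y$ by removing the point over $x$. Thus the family $D_t$ has a model whose special fibre contains, with multiplicity one, a component of geometric genus $2p$. This component survives in the stable reduction of the family of normalisations. As $D_t$ has arithmetic genus $2p$, we conclude that $D_t$ is smooth for general $t$, and that its stable limit at $t=0$ is $\Gamma_y$. Brill-Noether generality is an open condition, so the result follows from Lemma \ref{cover}.
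\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Choose $y$ so that $\beta_y$ lies in the neighbourhood given by Lemma \ref{codim}. At $\beta_y$ we have $h^0(C_p)=2$ and $h^1(C_p)=1$. So, near $\beta_y$, the family of all curves in the linear systems $|C_p|$ is parametrised by a subscheme of $\mathcal B\times\PP^1$ defined by one equation. Each of its components has dimension at least $\dim\mathcal B$. None of them lies over $Z$, because $\dim(Z\times\PP^1)<\dim\mathcal B$. Hence every member of the pencil on $S_{\beta_y}$ is a limit of curves lying on surfaces $S_\beta$ with $\beta\notin Z$.

Over the irreducible variety $\mathcal B\setminus Z$ the system $|C_p|$ has exactly one member, and these members form a flat family. By Proposition \ref{pencil}, the Zariski open subset where this member is smooth and Brill-Noether general is non-empty.

Finally $C_p^2\geq3$, so the proof of Lemma \ref{chamber} shows that $J$ is the only isotropic class having degree one on $C_p$. For a pair of Du Val type, the pull-back of $-K_{S'}$ is such a class, and it is orthogonal to $K$. Here $K\cdot J=2$, so $(S_\beta,C_p)$ is not of Du Val type.
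\end{proof}

\begin{rem}
Theorem \ref{twelve} shows that the hypothesis $\vd|C|\geq1$ in Theorem \ref{main} cannot be weakened to $\vd|C|\geq0$. Proposition \ref{pencil} shows that it cannot be replaced by $\dim|C|\geq1$ either.
\end{rem}

\end{document}
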